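\documentclass[10pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hgt}{\mathrm{ht}}
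\newcommand{\loc}{\mathrm{loc}}

\title{Epsilon Factors for Elliptic Difference Systems and Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $V$ be a system of linear $q$-difference equations in $n$ variables
whose coefficients are elliptic functions of nome $p$. Its monodromy is a
system $W$ of the same kind, with $p$ and $q$ exchanged, and contour
integration pairs the cohomology of $V$ with that of $W$. For connections
on a curve, Deligne asked for a factorization of the determinant of such a
pairing into local $\varepsilon$-factors. We construct this factorization
for elliptic difference systems of any rank, in any number of variables,
whose singularities are locally split. Under vanishing hypotheses on
cohomology, we prove that the pairing is perfect and that its determinant
is exactly the product of the determinants of finitely many residue
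pairings. In one variable the theorem covers every irreducible equation
with at least one singularity.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Euler's evaluation of the beta integral expresses a period of a connection
on $\mathbb P^1$ as a product of three gamma factors, one for each singular
point. Deligne saw here an analogue of the product formula for the constant
in the functional equation of an $L$-function, which Laumon proved in
\cite{La}. For a general connection he asked for three things
(see \cite[0.3]{Be2}):
\begin{enumerate}
\item a factorization of the determinant of de Rham cohomology into local
lines, defined algebraically;
\item a factorization of the determinant of Betti cohomology, defined from
the monodromy alone;
\item local period maps between these lines, whose product is the
determinant of the global period map.
\end{enumerate}

On curves this program was carried out by Beilinson, Bloch, Deligne and
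Esnault; see \cite{BBE}, \cite{Be1}, \cite{Be2} and the references there.
Bremer \cite{Br} identified the local periods in rank one with Gauss sums.
In higher dimension, Saito and Terasoma \cite{ST} computed the period
determinant of a regular singular connection, following work of Varchenko
\cite{Va}, Loeser and Sabbah \cite{LS}, and Anderson \cite{An}.

\subsection{Elliptic Difference Equations}
The beta integral is the last member of a chain of degenerations. The chain
passes through $q$-hypergeometric integrals and begins with the elliptic
beta integral \cite{Sp}, whose integrand is made of elliptic gamma functions
\[
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
\]
Determinants of periods have been evaluated for several families of such
integrals: by Tarasov and Varchenko \cite{TV} in the $q$-case, and by Rains
\cite{Ra}, Rains and Spiridonov \cite{RS}, and Ito and Noumi \cite{IN} in
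the elliptic case. Each of these results concerns a particular scalar
integrand and relies on its explicit form.

A general elliptic difference equation of higher rank has no solutions in
closed form. Meromorphic solutions exist \cite{Pr}, and Krichever \cite{Kr}
developed their monodromy theory in one variable. We know of no earlier
determinant formula for integrals of these functions. In this paper we
carry out all three parts of Deligne's program for them, and we do so in
any number of variables.

\subsection{Results}
Let $T=(\C^\times)^n$, $X_p=T/p^{\Z^n}$ and $X_q=T/q^{\Z^n}$, where $p$ and
$q$ are multiplicatively independent. A \emph{system} $V$ is an integrable
linear $q$-difference system over the function field of $X_p$, with a
family of lattices that records its singularities
(definition \ref{def:system}). The singularities lie on translates of
subtori, and the lattices are required to split locally into rank one
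pieces. Poles may have any order, and the singular divisors need not cross
normally.

In section \ref{sec:monodromy} we attach to $V$ a monodromy system $W$ on
$X_q$, and to both of them complexes $R\Gamma(V)$ and $R\Gamma(W)$. These
play the parts of de Rham and Betti cohomology. A system is \emph{positive}
if its large lattices have no higher coherent cohomology
(definition \ref{def:positive}). In that case the degree zero groups $H(V)$
and $H(W)$ are represented by meromorphic sections on $T$, and contour
integration defines a period pairing
\[
P:H(V)\times H(W)\to\C .
\]

Deligne's auxiliary one-form is replaced by a vector $\eta\in\R^n$ whose
coordinates are linearly independent over $\mathbb Q$. It determines a
finite set $S\subset T$ of \emph{vertices}, taken modulo shifts by $p$ and
$q$. For $s\in S$ we define finite dimensional spaces $\Phi_s$ and $\Psi_s$,
and a perfect pairing $P_s$ between them, given by a residue at $s$. They
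depend only on the germs of the lattices at $s$. Put
$\Phi=\bigoplus\Phi_s$, $\Psi=\bigoplus\Psi_s$ and
$P_\loc=\bigoplus P_s$.

\begin{theorem}\label{thm:main}
Let $V$ be a system with monodromy $W$, and suppose that both are positive.
\begin{enumerate}
\item The complexes $R\Gamma(V)$ and $R\Gamma(W)$ have Euler characteristic
$\sum_s\dim\Phi_s$. There are canonical isomorphisms
\[
\varepsilon_V:\det R\Gamma(V)\cong\det\Phi,\qquad
\varepsilon_W:\det R\Gamma(W)\cong\det\Psi,
\]
defined algebraically on $X_p$ and on $X_q$ respectively.
\item If both complexes have cohomology only in degree $0$, then $P$ is
perfect and
\[
\det P=\det P_\loc\circ(\varepsilon_V\otimes\varepsilon_W).
\]
\item The hypothesis of (2) holds for the rank one twists $V_{x,y}$ of $V$,
for all $(x,y)\in T\times T$ outside a proper analytic subset.
\end{enumerate}
\end{theorem}

The formula in (2) is exact, with no undetermined sign or constant. Part (1)
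is proved in section \ref{sec:eps}, and the rest in section
\ref{sec:proof}. In one variable the hypotheses can be checked once and for
all.

\begin{theorem}\label{thm:curve}
Let $n=1$. Every irreducible elliptic $q$-difference equation with at least
one singular orbit carries a canonical structure of system, and it satisfies
all the hypotheses of theorem \ref{thm:main}.
\end{theorem}

This is proved in section \ref{sec:onevar}, where the formula also takes a
concrete form. For suitable spaces of test sections, \emph{the determinant
of the matrix of contour integrals is unchanged if each integral is replaced
by the sum of its residues at the first pole of each inner series of poles}
(corollary \ref{cor:firstpoles}). In rank one and any dimension we obtain an
elliptic counterpart of Varchenko's formula for arrangements (example
\ref{ex:gamma}).

The proof has three steps. A cellular resolution gives the
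$\varepsilon$-factorizations. The ratio of the two sides of the formula is
then a holomorphic function of the twist $(x,y)$, and its periodicity forces
it to be constant. Finally, we compute the constant in a limit where the
integrals are dominated by residues.

Several of these ideas are borrowed. Twisting and passing to a limit is the
method of \cite{La} and \cite{LS}, and the use of Morse theory to factor a
determinant follows \cite{Be1}. Resolutions indexed by a periodic
arrangement come from toric geometry \cite{BPS}, \cite{HHL}. The constancy
argument is Cousin's argument for toroidal groups. The splitting of a
residue sum into a $q$-series and a $p$-series is known in physics, for
scalar integrands, as factorization into holomorphic blocks \cite{BDP},
\cite{NP}.

The theorem has limits. For $n\ge2$, local splitting is a real restriction.
We do not treat the invariant part of cohomology under a Weyl group, so the
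$BC_n$ formulas of \cite{Ra}, \cite{RS}, \cite{IN} are not special cases.
Nor do we take the limits leading to $q$-difference or differential
equations.

\section{Difference Systems and Monodromy}\label{sec:systems}

\subsection{Walls}
Throughout, $0<|p|,|q|<1$, and $p^iq^j=1$ only for $i=j=0$. Put
$\Lambda=\Z^n$. For $\mu\in\Lambda$ we write $z^\mu$ for a monomial and
$q^\mu$ for the point $(q^{\mu_1},\dots,q^{\mu_n})$ of $T$. Define
\[
(\sigma^\mu h)(z)=h(q^\mu z),\qquad(\tau^\mu h)(z)=h(p^\mu z).
\]
The quotients $X_p$ and $X_q$ are powers of elliptic curves, so we use GAGA
freely.

Fix a finite set $A$. For each $a\in A$ fix a nonzero weight
$w_a\in\Lambda$ and a number $t_a\in\C^\times$, and assume that the weights
span $\R^n$. The \emph{walls} are the divisors
\[
D_a(i,j)=\{z\in T:z^{w_a}=t_ap^iq^j\},\qquad i,j\in\Z .
\]
For $z\in T$, let $J(z)$ be the set of $a$ such that $z$ lies on some
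$D_a(i_a,j_a)$. The integers $i_a,j_a$ are then unique, and we write $u_a$
for a local equation of this wall. A subset $J\subset A$ is \emph{acute} if
its weights lie in an open half-space, and $\cone(J)$ is the convex cone
that they generate. The empty set is acute. Put
$w(\mu)=(w_a\cdot\mu)_a\in\Z^A$.

\subsection{Systems}
Let $V$ be a vector space of dimension $r$ over $\C(X_p)$, with a semilinear
action $\sigma$ of $\Lambda$. Let $\cV$ be the sheaf of meromorphic sections
of its pullback to $T$. It has commuting actions $\sigma$ and $\tau$, and
$V$ is the space of $\tau$-invariant sections. A \emph{lattice} in $V$ is a
vector bundle on $X_p$ with generic fiber $V$. We use the same letter for
its pullback to $T$.

\begin{definition}\label{def:system}
A \emph{system} is such a $V$, together with lattices $\cE(\lambda)$,
$\lambda\in\Z^A$, that satisfy the following conditions.
\begin{enumerate}
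\item $\sigma^\mu\cE(\lambda)=\cE(\lambda+w(\mu))$.
\item For each $z\in T$ there are a basis $e_1,\dots,e_r$ of $\cV_z$ and
integers $m_{ab}\ge0$, for $a\in J(z)$ and $1\le b\le r$, with this
property. If we put
\[
\cM_z^J=\bigoplus_b\cO_z\,e_b\prod_{a\in J}u_a^{-m_{ab}}
\qquad(J\subset J(z)),
\]
then $\cE(\lambda)_z=\cM_z^J$ for $J=\{a\in J(z):\lambda_a+j_a\ge0\}$.
\item Each of the sets $J_b=\{a:m_{ab}>0\}$ is acute.
\end{enumerate}
\end{definition}

Every $\cM_z^J$ is a stalk of some $\cE(\lambda)$, so it does not depend on
the basis. These modules are carried to one another by $\sigma$ and $\tau$.
Condition (3) says that the poles of a single local summand do not pinch
the contour of integration. The union $\cM=\bigcup_\lambda\cE(\lambda)$ is a
quasi-coherent sheaf on $X_p$ with an action of $\Lambda$. Its stalk at $z$
is $\cM_z=\cM_z^{J(z)}$.

\subsection{Monodromy}\label{sec:monodromy}
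Let $\cN_z^J\subset\cV_z^\vee$ be the module dual to
$\cM_z^{J(z)\setminus J}$. In the dual basis,
\[
\cN_z^J=\bigoplus_b\cO_z\,e_b^\vee\prod_{a\in J(z)\setminus J}u_a^{m_{ab}} .
\]
Consequently,
\begin{equation}\label{eq:poles}
\langle f,g\rangle\text{ has poles only on the walls in }J\cap J'
\quad\text{if }f\in\cM_z^J,\ g\in\cN_z^{J'} .
\end{equation}
For $\kappa\in\Z^A$, put $\cG(\kappa)_z=\cN_z^J$ with
$J=\{a\in J(z):\kappa_a+i_a\ge0\}$.

\begin{proposition}
The modules $\cG(\kappa)_z$ are the stalks of a $\sigma$-invariant vector
bundle $\cG(\kappa)$ on $T$. These bundles make the space $W$ of
$\sigma$-invariant sections of $\cV^\vee$ into a system on $X_q$, with $p$
and $q$ exchanged and with the same integers $m_{ab}$.
\end{proposition}

\begin{proof}
Given $z_0$, choose $\lambda$ so that, for each $a\in J(z_0)$, exactly one of
$\lambda_a+j_a$ and $\kappa_a+i_a$ is nonnegative. The stalks of
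$\cG(\kappa)$ and $\cE(\lambda)^\vee$ can differ only on those walls
$D_a(i,j)$ for which $\lambda_a+j$ and $\kappa_a+i$ are both nonnegative or
both negative. These walls form a locally finite family, since $|p^iq^j|$
tends to $0$ in the first quadrant and to $\infty$ in the second. None of
them contains $z_0$. Hence $\cG(\kappa)=\cE(\lambda)^\vee$ near $z_0$.

A shift by $q^\mu$ does not change $i_a$, and a shift by $p^\mu$ adds
$w_a\cdot\mu$ to it. Therefore $\cG(\kappa)$ descends to $X_q$, and
$\tau^\mu\cG(\kappa)=\cG(\kappa+w(\mu))$. The local conditions follow from
the formula for $\cN_z^J$.
\end{proof}

We call $W$ the \emph{monodromy} of $V$, and put
$\cN=\bigcup_\kappa\cG(\kappa)$. Everything proved for $V$ below applies to
$W$ after exchanging $p$ and $q$.

\subsection{Cohomology and Twists}
Define
\[
R\Gamma(V)=\C\otimes^L_{\C[\Lambda]}R\Gamma(X_p,\cM),\qquad
H(V)=\Gamma(X_p,\cM)\Big/\sum_\mu(\sigma^\mu-1)\Gamma(X_p,\cM).
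\]

\begin{definition}\label{def:positive}
A system is \emph{positive} if, for a cofinal set of $\lambda$, we have
$H^k(X_p,\cE(\lambda)\otimes L)=0$ for all $k>0$ and all
$L\in\Pic^0(X_p)$.
\end{definition}

If $V$ is positive, then $H(V)=H^0R\Gamma(V)$. We call $V$
\emph{concentrated} if the other cohomology groups of $R\Gamma(V)$ vanish.

For $(x,y)\in T\times T$, the \emph{twist} $V_{x,y}$ is obtained by
replacing $\sigma^\mu$ and $\tau^\mu$ on $\cV$ with $x^\mu\sigma^\mu$ and
$y^{-\mu}\tau^\mu$. The lattices on $T$ are unchanged. Thus a section of
$V_{x,y}$ satisfies $\tau^\mu f=y^\mu f$, and the lattices on $X_p$ are
$\cE(\lambda)\otimes L_y$, where $L_y\in\Pic^0(X_p)$ has multiplier $y$.
The monodromy $W_{x,y}$ consists of the sections with
$\sigma^\mu g=x^\mu g$, and its action is $y^\mu\tau^\mu$. For
$\nu\in\Lambda$, the maps $f\mapsto z^\nu f$ and $g\mapsto z^{-\nu}g$ are
isomorphisms
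\begin{equation}\label{eq:period}
V_{x,y}\cong V_{q^{-\nu}x,\,p^\nu y},\qquad
W_{x,y}\cong W_{q^{-\nu}x,\,p^\nu y}.
\end{equation}

Let $R=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $x^\mu$ act on
$R\Gamma(X_p,\cM\otimes L_y)$ as $\sigma^{-\mu}$. The derived fiber of this
complex at a point $x$ is $R\Gamma(V_{x,y})$.

\section{Epsilon Factors}\label{sec:eps}

\subsection{Local Spaces}
Fix $\eta$ as in the introduction. It lies in no rational hyperplane. So if
$\eta\in\cone(J)$, then $\eta=\sum_{a\in I}\gamma_aw_a$ with all
$\gamma_a>0$, for some $I\subset J$ whose weights form a basis of $\R^n$.

\begin{definition}
For $s\in T$, put
\[
\cM_s^-=\sum_{\eta\notin\cone(J)}\cM_s^J,\qquad\Phi_s=\cM_s/\cM_s^- .
\]
Define $\Psi_s$ in the same way from the modules $\cN^J_s$. We call $s$ a
\emph{vertex} if $\Phi_s\ne0$.
\end{definition}

In the bases of section \ref{sec:systems}, both $\Phi_s$ and $\Psi_s$ are
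isomorphic to $\bigoplus_b\cO_s/I_b$, where
\begin{equation}\label{eq:ideal}
I_b=\Big(\prod_{a\in J_b\setminus J}u_a^{m_{ab}}\ :\
J\subset J_b,\ \eta\notin\cone(J)\Big).
\end{equation}
A vertex lies on $n$ walls with independent weights. Hence the vertices form
finitely many orbits under $p^\Lambda q^\Lambda$, and this group acts
freely. Let $S$ be a set of representatives. Along an orbit, the spaces
$\Phi_s$ are identified by $\sigma$ and $\tau$.

Let $\widehat R$ be the field of formal series $\sum c_\mu x^\mu$ that have,
for each $C$, only finitely many nonzero terms with $\eta\cdot\mu\le C$. The
\emph{leading term} of a nonzero series is the term for which
$\eta\cdot\mu$ is smallest. We write $1+\cdots$ for a series with leading
term $1$. Denoting the class of a germ in $\Phi_s$ by $[\ ]_s$, define the
formal Jackson sum
\[
\alpha:\Gamma(X_p,\cM)\to\Phi\otimes\widehat R,\qquad
\alpha(f)=\Big(\sum_\mu x^\mu[\sigma^\mu f]_s\Big)_{s\in S}.
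\]
These series do lie in $\widehat R$. Indeed, if $f$ is a section of
$\cE(\lambda)$ and $[\sigma^\mu f]_s\ne0$, then
$w_a\cdot\mu\ge-\lambda_a-j_a$ for all $a$ in some basis $I$ with
$\eta\in\cone(I)$. A bound on $\eta\cdot\mu$ then leaves finitely many
$\mu$. The map $\alpha$ is $R$-linear. We write $\beta$ for the
corresponding map for $W$, in the variable $y$.

\subsection{A Cellular Resolution}
Choose $\theta\in\R^A$. The hyperplanes
\[
H_{a,j}=\{\xi\in\R^n:w_a\cdot\xi=\theta_a-j\}
\]
cut $\R^n$ into bounded, relatively open cells, which $\Lambda$ permutes
freely. For a cell $c$, let $\lambda_a(c)$ be the largest integer strictly
smaller than $w_a\cdot\xi-\theta_a$ for $\xi\in c$. Thus
\begin{equation}\label{eq:half}
\lambda_a(c)+j\ge0\iff w_a\cdot\xi>\theta_a-j\ \text{ on }c .
\end{equation}
Put $\cE_c=\cE(\lambda(c))$. Then $\sigma^\mu\cE_c=\cE_{c+\mu}$, and
$\cE_c\subset\cE_{c'}$ when $c$ is a face of $c'$. Form the complex
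$\cC=\bigoplus_c\cE_c$, with $\cE_c$ in degree $\dim c-n$ and with the
cellular coboundary as differential.

\begin{lemma}\label{lem:resolution}
Summation over the cells of dimension $n$ is a quasi-isomorphism
$\cC\to\cM$.
\end{lemma}

\begin{proof}
Work at a point $z$, and with one summand $b$. For $a\in J_b$, let $U_a$ be
the open half-space in \eqref{eq:half}, with $j=j_a$. Consider the complex
of free modules over $\C[Y_a:a\in J_b]$ whose term at $c$ is generated by
$\prod_{a:\,c\subset U_a}Y_a^{-1}$. Augment it to the module generated by
$\prod_aY_a^{-1}$. Our complex is obtained from this one by the substitution
$Y_a\mapsto u_a^{m_{ab}}$.

The new complex is graded by monomials. A monomial whose negative exponents
are indexed by $J$ occurs exactly at the cells in $\bigcap_{a\in J}U_a$.
This set is open and convex, and it is nonempty because $J_b$ is acute. Its
compactly supported cohomology is therefore $\C$, in degree $n$. So the
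augmented complex is exact. Being bounded and free, it is split, and it
stays exact after the substitution.
\end{proof}

Now take $\theta$ generic. We may assume that hyperplanes with a common
point have independent weights, and that $\eta$ takes distinct values at
distinct $0$-cells. Let $\hgt(c)$ be the minimum of $\eta\cdot\xi$ on the
closure of $c$. It is attained at a unique $0$-cell, which we call the
\emph{bottom} of $c$. The cells with $\hgt(c)\le t$ form a subcomplex
$F_t\cC$. Let $\cC_v$ be the subquotient formed by the cells with bottom
$v$. Finally, put $F_t\cM_s=\sum_{\hgt(c)\le t}\cE_{c,s}$.

\begin{lemma}\label{lem:morse}
\begin{enumerate}
\item Each $\cC_v$ has cohomology only in degree $0$, and $H^0(\cC_v)$ has
finite support on $X_p$.
\item The module $F_t\cM_s$ equals $\cM_s^-$ for $t\ll0$ and $\cM_s$ for
$t\gg0$. The induced filtration of $\Phi_s$ has finitely many jumps. They
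occur at values $t=\eta\cdot v$, and the graded pieces are
$\gr_v\Phi_s=H^0(\cC_v)_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ index the $n$ hyperplanes through $v$, and write
$\eta=\sum_{a\in I}\gamma_aw_a$. There are $2^n$ cells with bottom $v$. On
each of them, $w_a\cdot(\xi-v)$ is zero or has the sign of $\gamma_a$. So
$\cC_v$ is the total complex of a cube. If some $\gamma_a$ is negative, the
maps in that direction are identities, and $\cC_v$ is acyclic. Otherwise
each summand of a stalk is the Koszul complex on $n$ germs indexed by $I$,
where the germ indexed by $a$ is a unit or a power of $u_a$. Since the
weights in $I$ are independent, this proves (1). It also shows that
$H^0(\cC_v)_s$ vanishes unless $v=\bigcap_{a\in I}H_{a,j_a}$ for some
$I\subset J(s)$.

By periodicity there is a $\delta>0$ such that each component of the
differential either preserves the bottom or lowers the height by at least
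$\delta$. Filter in steps smaller than $\delta$. Then (1) shows that every
$F_t\cC/F_{t'}\cC$, and hence every $\cC/F_{t'}\cC$, has cohomology only in
degree $0$. By lemma \ref{lem:resolution}, $H^0(F_t\cC)_s=F_t\cM_s$, and the
graded pieces are as stated.

It remains to identify $F_t\cM_s$ for $t\ll0$. If $\cE_{c,s}=\cM_s^J$ and
$\eta\in\cone(J)$, then \eqref{eq:half} bounds $\hgt(c)$ from below. Hence
$F_t\cM_s\subset\cM_s^-$. Conversely, $\cM_s^-$ is spanned by the modules
$\cM_s^J$ with $J$ acute and $\eta\notin\cone(J)$. For such a $J$, the
half-spaces \eqref{eq:half} indexed by $J$ have nonempty intersection, and
by Farkas' lemma $\eta$ is unbounded below on it. So
$\cM_s^J\subset F_t\cM_s$ for every $t$.
\end{proof}

In particular, $\Phi$ is finite dimensional. Put $N=\dim\Phi=\dim\Psi$.

\subsection{Determinant Lines}
From here on $V$ is positive. Determinants of complexes are taken in the
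sense of \cite{KM}. Let $\alpha_y$ be the Jackson sum of $V_{1,y}$. Its
target does not depend on $y$. We write $\log|x|$ for the vector
$(\log|x_k|)_k$.

\begin{proposition}\label{prop:model}
Every $y_0\in T$ has a neighborhood $U$ on which the complexes
$R\Gamma(X_p,\cM\otimes L_y)$ are the specializations of one bounded complex
$K$ of finite free $\cO(U)[x^{\pm1}]$-modules. Moreover:
\begin{enumerate}
\item Each $\alpha_y$ becomes a quasi-isomorphism over $\widehat R$. In
bases of $K$ and $\Phi$,
\[
\det\alpha_y=e(y)\,x^{\mu_0}(1+\cdots),
\]
where $e$ is holomorphic and nowhere zero, and $\mu_0$ is independent of
$y$.
\item Given $B$, there is a $k_0$ such that $V_{x,y}$ is concentrated
whenever $y\in U$ and
$\big|\log|x|/\log|q|-k\eta\big|\le B$ for some real $k\ge k_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take for $U$ a small polydisc, which we shrink as needed. Consider the
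Dolbeault complex of $\cE_c\otimes L_y$, with coefficients holomorphic in
$y\in U$. By Grauert's theorem it is quasi-isomorphic to a bounded complex
$K_c$ of finite free $\cO(U)$-modules, compatibly with evaluation at $y$.
Choose $K_c$ for one cell in each orbit, and transport it by $\sigma$.

Since the $K_c$ are free, we may lift the differential of $\cC$ by
descending induction on $\dim c$. This gives an equivariant differential on
$K=\bigoplus_cK_c[n-\dim c]$, and an equivariant quasi-isomorphism from $K$
to the total Dolbeault complex of $\cC\otimes L_y$. Both maps carry $K_c$
into the summands indexed by $c$ and the cells having $c$ as a face. By
lemma \ref{lem:resolution}, $K$ represents
$R\Gamma(X_p,\cM\otimes L_y)$. Its part with bottom $v$ represents
$R\Gamma(X_p,\cC_v\otimes L_y)$.

Extend $[\ ]_s$ to smooth germs by keeping only the holomorphic part of the
Taylor series. Let $\alpha$ vanish on forms of positive degree and on cells
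of dimension less than $n$. Then $\alpha$ is a map of complexes, and so it
is defined on $K$.

Give a basis vector of $K_c$ the height $\hgt(c)$. Choose a basis of $\Phi$
adapted to the filtrations of lemma \ref{lem:morse}, and give a vector
belonging to $\gr_v\Phi_s$ the height $\eta\cdot v$. Multiplication by
$x^\mu$ lowers height by $\eta\cdot\mu$. Neither $\alpha$ nor the
differential of $K$ raises height. After multiplying basis vectors by
monomials, we may assume that they all belong to a fixed set of
representatives $v$ for the $0$-cells modulo $\Lambda$.

The differential of the cone of $\alpha$ now has the form $d_0+d_1$. Here
$d_0$ is independent of $x$ and is block diagonal with respect to $v$, while
every term of $d_1$ strictly lowers height. The block at $v$ is the cone of
\[
R\Gamma(X_p,\cC_v\otimes L_y)\longrightarrow
\bigoplus_{s\in S,\ \mu\in\Lambda}\gr_v\Phi_{q^\mu s}.
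\]
The points $q^\mu s$ represent each vertex modulo $p^\Lambda$ exactly once.
So this cone is acyclic for all $y$, by lemma \ref{lem:morse}.

The determinant of a based acyclic complex is an alternating product of
minors. Choose such minors for $d_0$, block by block, so that they are
nonzero on $U$. The rows and the columns of each minor have the same total
height. Therefore the same minor of $d_0+d_1$ differs from it only by terms
$x^\mu$ with $\eta\cdot\mu>0$. These minors are nonzero in $\widehat R$, so
the cone of $\alpha_y$ is acyclic, and (1) follows.

For (2), rescale each basis vector of $K$ of height $t$ by $|q|^{kt}$. A term
of the differential which lowers height by $t'>0$ then has size
$O(|q|^{kt'})$. There are finitely many terms, so the differential tends
uniformly to its block diagonal part as $k\to\infty$. That part has
cohomology only in degree $0$, and this is an open condition.
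\end{proof}

The units of $R$ are the nonzero scalar multiples of monomials. Hence there
is a unique $R$-linear isomorphism
\begin{equation}\label{eq:eps}
\varepsilon:\det\nolimits_RR\Gamma(X_p,\cM)\to\det\Phi\otimes R
\quad\text{such that}\quad\det\alpha=(1+\cdots)\,\varepsilon .
\end{equation}

\begin{definition}
The \emph{$\varepsilon$-factorization}
$\varepsilon_V:\det R\Gamma(V)\to\det\Phi$ is the fiber of \eqref{eq:eps}
at $x=1$.
\end{definition}

This definition does not involve $\theta$. A change of representatives $S$
multiplies $\varepsilon$ by a power $x^\mu$, so it does not affect
$\varepsilon_V$. The construction commutes with isomorphisms of systems, and
it uses only algebraic data on $X_p$. Together with proposition
\ref{prop:model}, this proves part (1) of theorem \ref{thm:main}.

The Jackson sum of $V_{x_0,y}$ is obtained from $\alpha_y$ by substituting
$x_0x$ for $x$. Thus $\varepsilon_{V_{x_0,y}}$ is the value at $x_0$ of the
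map \eqref{eq:eps} for $V_{1,y}$. By proposition \ref{prop:model}, it
depends holomorphically on $(x_0,y)$.

\section{Residues and Periods}

\subsection{Local Periods}
Near $s$ use the coordinates $\zeta=\log(z/s)$. Then $u_a$ is a unit times
the linear form $\ell_a=w_a\cdot\zeta$.

We recall the Jeffrey--Kirwan residue \cite{JK}, \cite{BV}. Let
$J\subset J(s)$ be acute. The germs with poles on the walls in $J$ are
spanned by the germs with poles on linearly independent subsets
$I\subset J$. They carry a unique linear functional $\Res^J_s$ with the
following values on the latter germs. It is zero unless $I$ is a basis and
$\eta\in\cone(I)$. In that case it is the iterated residue in the variables
$\ell_a$, $a\in I$, normalized by
\[
\Res^J_s\prod_{a\in I}\ell_a^{-1}=|\det(w_a)_{a\in I}|^{-1}.
\]
It follows that $\Res_s^J$ restricts to $\Res_s^{J'}$ for $J'\subset J$, and
that it vanishes if $\eta\notin\cone(J)$.

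For germs $f=\sum f_be_b\in\cM_s$ and $g=\sum g_be_b^\vee\in\cN_s$, put
\[
P_s(f,g)=\sum_b\Res_s^{J_b}(f_bg_b).
\]
Suppose that $f\in\cM_s^J$ and $g\in\cN_s^{J'}$, and that $J\cap J'$ is
acute. Then $f_bg_b$ has poles only on $J\cap J'\cap J_b$, so
\begin{equation}\label{eq:localres}
P_s(f,g)=\Res_s^{J\cap J'}\langle f,g\rangle .
\end{equation}
The modules $\cM_s^J$ with $J$ acute span $\cM_s$. Therefore $P_s$ does not
depend on the basis, and it is invariant under transport by $\sigma$ and
$\tau$.

\begin{proposition}
$P_s$ induces a perfect pairing $\Phi_s\times\Psi_s\to\C$.
\end{proposition}

\begin{proof}
It suffices to treat one summand. The pairing is then
\[
(F,G)\mapsto\Res^{J_b}_s\Big(FG\Big/\prod_a\ell_a^{m_{ab}}\Big),
\]
and it kills the ideal $I_b$ of \eqref{eq:ideal}. If
$\eta\notin\cone(J_b)$, then $I_b=\cO_s$ and there is nothing more to prove.

Otherwise, let $T$ act on an affine space with the weights $w_a$, each
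repeated $m_{ab}$ times. The quotient in the chamber of $\eta$ is a
simplicial toric variety of dimension $d=\sum_am_{ab}-n$. It is projective
because $J_b$ is acute. By the theorem of Jurkiewicz and Danilov
\cite[\S12.4]{CLS}, its complex cohomology ring is $\C[\zeta]/I_b$. So this
algebra satisfies Poincar\'e duality, with top degree $d$, and it equals
$\cO_s/I_b$. Our functional is homogeneous of degree $d$. It is nonzero, as
one sees by cancelling all of the denominator except a basis $I$ with
$\eta\in\cone(I)$. Hence the pairing is perfect.
\end{proof}

\subsection{The Period Pairing}
For $\rho\in\R^n$, let $\oint_\rho$ denote the integral over the torus
$\log|z|=\rho$ against the Haar measure of mass one. We say that $D_a(i,j)$
is \emph{inside} $\rho$ if $\log|t_ap^iq^j|<w_a\cdot\rho$. For a given wall,
this is a convex condition on $\rho$.

Let $f\in\Gamma(T,\cE(\lambda))$ and $g\in\Gamma(T,\cG(\kappa))$. By
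\eqref{eq:poles}, the poles of $\langle f,g\rangle$ lie on the walls in
\[
Q=\{D_a(i,j):i\ge-\kappa_a,\ j\ge-\lambda_a\}.
\]
If all of these are inside $\rho$, the period is
$\oint_\rho\langle f,g\rangle$. In general the contour must be deformed, and
we do this as follows.

Only finitely many walls of $Q$ fail to be inside a given $\rho$. At each
point, delete these walls from the index set $J$ that defines the stalk of
$\cE(\lambda)$. This gives a locally free subsheaf
$\cE^\rho\subset\cE(\lambda)$. Define $\cG^\rho\subset\cG(\kappa)$ in the
same way. For each acute $J\subset A$ there is a $\rho$ such that every wall
of $Q$ with index in $J$ is inside $\rho$. By condition (3) of definition
\ref{def:system}, $\cE(\lambda)$ is therefore the sum of finitely many
$\cE^\rho$. Since $T$ is Stein, there are finite decompositions
\[
f=\sum_\rho f_\rho,\qquad g=\sum_{\rho'}g_{\rho'},
\]
with $f_\rho\in\Gamma(T,\cE^\rho)$ and
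$g_{\rho'}\in\Gamma(T,\cG^{\rho'})$.

\begin{lemma}\label{lem:pairing}
The number
\[
P(f,g)=\sum_\rho\oint_\rho\langle f_\rho,g\rangle
=\sum_{\rho'}\oint_{\rho'}\langle f,g_{\rho'}\rangle
\]
does not depend on the decompositions, nor on $\lambda$ and $\kappa$. It is
invariant under simultaneous application of $\sigma^\mu$, or of $\tau^\mu$,
to $f$ and $g$. Moreover $P(z^\nu f,g)=P(f,z^\nu g)$.
\end{lemma}

\begin{proof}
By \eqref{eq:poles}, the poles of $\langle f_\rho,g_{\rho'}\rangle$ lie on
walls that are inside both $\rho$ and $\rho'$. These walls are inside every
point of the segment between $\rho$ and $\rho'$, so the integrals over the
two tori agree. Summing gives the equality of the two expressions.

The first expression does not involve the decomposition of $g$, and the
second does not involve that of $f$. The sheaf $\cE^\rho$ grows with
$\lambda$, so the first is unchanged when $\lambda$ increases. Likewise the
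second is unchanged when $\kappa$ increases. The last assertions follow by
translating a decomposition, or by multiplying it by $z^\nu$.
\end{proof}

If $f$ is $\tau$-invariant and $g$ is $\sigma$-invariant, we get
$P(\sigma^\mu f,g)=P(f,g)=P(f,\tau^\mu g)$. Thus $P$ descends to
$H(V)\times H(W)$, and the same holds for each twist. If $f$ and $g$ depend
holomorphically on a parameter in a polydisc, the decompositions can be
chosen holomorphically as well. So $P(f,g)$ is holomorphic in the parameter.

\subsection{An Asymptotic Lemma}
Choose $\nu_k\in\Lambda$, for $k\ge1$, such that $\nu_k-k\eta$ is bounded.

\begin{lemma}\label{lem:asymp}
Let $f$ and $g$ be as above. For every $C$,
\[
P(z^{\nu_k}f,g)=\sum_{\eta\cdot\log|s|>-C}P_s(z^{\nu_k}f,g)
+O\big(e^{(1-C)k}\big)
\]
as $k\to\infty$. Only finitely many vertices $s$, independent of $k$,
contribute to the sum.
\end{lemma}

\begin{proof}
By linearity we may assume that $f=f_\rho$. Put $h=\langle f,g\rangle$. Its
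poles lie on the set $Q_0$ of walls of $Q$ that are inside $\rho$. The walls
of $Q_0$ through a point $s$ form an acute set, because
$w_a\cdot(\rho-\log|s|)>0$ for each of them. By \eqref{eq:localres},
$P_s(z^\nu f,g)$ is the residue of $z^\nu h$ with respect to this set.

Let $\mathbf B\subset\R^n$ be a ball large enough to contain $\rho$ and the
points specified below. These points depend only on $\rho$, $C$, $\eta$ and
the weights. All walls of $Q_0$ outside a finite subset $Q_1$ are inside
every point of $\mathbf B$. Over $\mathbf B$, therefore, $h$ is a
holomorphic function times a rational function with poles on $Q_1$.

If $m$ walls have dependent weights, their equations are pulled back from a
torus of dimension less than $m$. The $m$-th local cohomology group of
$\C[T]$ along them then vanishes. This means that a fraction with these $m$
denominators is a sum of fractions that each omit one of them. Repeating
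this, we may write $h=\sum_Ih_I$ over $\mathbf B$, where the poles of $h_I$
lie on a subset $I\subset Q_1$ with independent weights.

Suppose first that $\eta\notin\cone(I)$. There is a vector $\xi$ with
$\eta\cdot\xi<0$ and $w_a\cdot\xi\ge0$ for $a\in I$. We can move $\rho$ in
the direction $\xi$ without meeting a pole of $h_I$, until
$\eta\cdot\rho\le-C$. Hence $\oint_\rho z^{\nu_k}h_I=O(e^{-Ck})$. All the
residues of $z^{\nu_k}h_I$ vanish in this case.

Otherwise $I$ is a basis and $\eta=\sum_{a\in I}\gamma_aw_a$ with all
$\gamma_a>0$. Choose $B$ so large that $-B<w_a\cdot\rho$ for $a\in I$, and
that $\eta\cdot\rho'\le-C-1$ whenever $w_a\cdot\rho'\le w_a\cdot\rho$ for
all $a\in I$ and $w_a\cdot\rho'\le-B$ for at least one. We may assume that
no wall has $|t_ap^iq^j|=e^{-B}$. Require $\mathbf B$ to contain the box
$-B\le w_a\cdot\rho'\le w_a\cdot\rho$ in its interior.

The functions $z^{w_a}$, $a\in I$, define a covering of $T$. In these
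coordinates, shrink each circle of integration to radius $e^{-B}$, keeping a
small loop around any pole that is crossed. Every resulting term that
involves a circle of radius $e^{-B}$ is $O(e^{-Ck})$. The remaining term, if
there is one, is the sum of the residues of $z^{\nu_k}h_I$ at the common
points of the walls in $I$.

A common point $s$ with $\eta\cdot\log|s|>-C$ lies over the box, so its
residue does occur. A residue at a point with $\eta\cdot\log|s|\le-C$ is at
most a power of $k$ times $e^{-Ck}$, and it can be absorbed in the error.
The same box argument shows that any vertex contributing to the sum in the
lemma lies over $\mathbf B$, on $n$ independent walls of $Q_1$. So there are
finitely many such vertices, and summing over $I$ proves the lemma.
\end{proof}

\section{Product Formula}

\subsection{Proof of the Product Formula}\label{sec:proof}
We prove parts (2) and (3) of theorem \ref{thm:main}. Fix bases of $\Phi$ and
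$\Psi$.

Let $Z\subset T\times T$ be the set where $V_{x,y}$ or $W_{x,y}$ is not
concentrated. It is a closed analytic subset, by proposition
\ref{prop:model}. Off $Z$, the spaces $H(V_{x,y})$ and $H(W_{x,y})$ form
holomorphic vector bundles of rank $N$. By positivity, these bundles have
local frames given by holomorphic families of sections of some
$\cE(\lambda)\otimes L_y$ and $\cG(\kappa)\otimes L_x$. Hence the equation
\[
\det P=\Delta(x,y)\cdot\det P_\loc\circ
(\varepsilon_{V_{x,y}}\otimes\varepsilon_{W_{x,y}})
\]
defines a holomorphic function $\Delta$ off $Z$. We must show that
$\Delta=1$.

\subsubsection*{Step 1: $\Delta$ is constant}
The isomorphisms \eqref{eq:period} preserve $P$ and $P_\loc$, and they
commute with the $\varepsilon$-factorizations. So $Z$ is invariant under
$(x,y)\mapsto(q^{-\nu}x,p^\nu y)$, and
\begin{equation}\label{eq:cousin}
\Delta(q^{-\nu}x,p^\nu y)=\Delta(x,y).
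\end{equation}
The map
\[
\ell(x,y)=\frac{\log|x|}{\log|q|}+\frac{\log|y|}{\log|p|}\in\R^n
\]
is invariant as well. Fix $B>\sup_k|\nu_k-k\eta|$. Let $\Omega$ be the set
where $\ell(x,y)$ is at distance less than $B$ from the ray
$\{k\eta:k\ge k_0\}$.

We claim that $\Omega$ does not meet $Z$ when $k_0$ is large. To test
$V_{x,y}$, use \eqref{eq:period} to move $y$ into a fixed compact set. Then
$\log|x|/\log|q|$ is at bounded distance from the ray, and part (2) of
proposition \ref{prop:model} applies. To test $W_{x,y}$, move $x$ into a
compact set instead. This proves the claim. In particular $Z$ is a proper
analytic subset, which is part (3) of the theorem.

The set $\Omega$ is a connected Reinhardt domain, so $\Delta$ has a Laurent
expansion $\sum c_{\mu,\mu'}x^\mu y^{\mu'}$ on it. By \eqref{eq:cousin}, a
nonzero coefficient satisfies $q^{-\nu\cdot\mu}p^{\nu\cdot\mu'}=1$ for all
$\nu$. Since $p$ and $q$ are multiplicatively independent, $\mu=\mu'=0$. So
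$\Delta$ is constant on $\Omega$. The complement of $Z$ is connected, and
hence $\Delta$ is constant there.

\subsubsection*{Step 2: the value of $\Delta$ at $(q^\nu,1)$}
Let $\nu=\nu_k$, so that $(q^\nu,1)\in\Omega$ for large $k$. Choose sections
$f_1,\dots,f_N\in\Gamma(X_p,\cM)$ that form a basis over $\Frac(R)$. Choose
$g_1,\dots,g_N\in\Gamma(X_q,\cN)$ in the same way. The maps \eqref{eq:eps}
for $V$ and $W$ send $f_1\wedge\dots\wedge f_N$ and
$g_1\wedge\dots\wedge g_N$ to nonzero rational functions $\varphi(x)$ and
$\psi(y)$. By definition,
\begin{equation}\label{eq:lead}
\det(\alpha(f_i))=(1+\cdots)\,\varphi,\qquad
\det(\beta(g_j))=(1+\cdots)\,\psi .
\end{equation}

Along the sequence $x=q^{\nu_k}$, a nonzero Laurent polynomial is asymptotic
to its leading term. Hence so is a nonzero rational function. It follows
that, for large $k$, the $f_i$ form a basis of $H(V_{q^\nu,1})$ and the $g_j$
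form a basis of $H(W_{1,p^\nu})$.

Multiplication by $z^\nu$ is an isomorphism
$W_{1,p^\nu}\cong W_{q^\nu,1}$. On $\Psi$ it has determinant
$m_k=\prod_{s\in S}(s^\nu)^{\dim\Psi_s}$, and it has the same determinant on
$\Phi$. Therefore
\begin{equation}\label{eq:ratio}
\Delta(q^\nu,1)=\frac{\det\big(P(z^\nu f_i,g_j)\big)}
{m_k\,\varphi(q^\nu)\,\psi(p^\nu)\,\det P_\loc}.
\end{equation}
For some constant $C_1$ and all large $k$, the denominator has absolute
value at least $e^{-C_1k}$.

\subsubsection*{Step 3: the limit}
Each vertex can be written uniquely as $q^\mu p^{\mu'}s$ with $s\in S$. We
transport the residue at this vertex back to $s$. Since $f_i$ is
$\tau$-invariant and $g_j$ is $\sigma$-invariant,
\begin{equation}\label{eq:factor}
P_{q^\mu p^{\mu'}s}(z^\nu f_i,g_j)=q^{\nu\cdot\mu}\,p^{\nu\cdot\mu'}\,
P_s\big(z^\nu[\sigma^\mu f_i]_s,\,[\tau^{\mu'}g_j]_s\big).
\end{equation}
In the nonzero terms, $\eta\cdot\mu$ and $\eta\cdot\mu'$ are bounded below.

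Let $\alpha_t$ and $\beta_t$ be the finite sums obtained from $\alpha$ and
$\beta$ by keeping the terms with $\eta\cdot\mu\le t$. Given $C$, take $t$ so
large that every vertex contributing in lemma \ref{lem:asymp} has
$\eta\cdot\mu\le t$ and $\eta\cdot\mu'\le t$. Only finitely many further
vertices in this range give nonzero terms, and each such term is
$O(e^{(1-C)k})$. Lemma \ref{lem:asymp} and \eqref{eq:factor} now give
\[
P(z^\nu f_i,g_j)=
P_\loc\big(z^\nu\alpha_t(f_i)(q^\nu),\ \beta_t(g_j)(p^\nu)\big)
+O\big(e^{(1-C)k}\big).
\]
The first term on the right is $O(e^{C_0k})$, for a constant $C_0\ge0$ that
does not depend on $t$ or $C$. Taking determinants, and assuming $C\ge1$, we
find that the numerator of \eqref{eq:ratio} is
\[
m_k\cdot\det P_\loc\cdot\det(\alpha_t(f_i))(q^\nu)\cdot
\det(\beta_t(g_j))(p^\nu)+O\big(e^{(NC_0+1-C)k}\big).
\]

Choose $C>NC_0+|C_1|+1$. Enlarge $t$ so that the two truncated determinants
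have the same leading terms as the series in \eqref{eq:lead}. They are then
asymptotic to $\varphi(q^\nu)$ and $\psi(p^\nu)$. So \eqref{eq:ratio} tends
to $1$ as $k\to\infty$, and $\Delta=1$. Since $P_\loc$ is perfect, so is $P$.
\qed

\medskip
We can now answer Deligne's question in its arithmetic form.

\begin{corollary}
Keep the hypotheses of part (2) of theorem \ref{thm:main}. Suppose that the
system $V$, with the curve $\C^\times/p^\Z$, its point $q$, and the images of
the vertices, is defined over a field $F\subset\C$. Suppose that the
corresponding data for $W$ are defined over $F'\subset\C$. Then, in rational
bases,
\[
\det P=\prod_{s\in S}\det P_s\quad\text{in }\C^\times/F^\times F'^\times .
\]
\end{corollary}

\begin{proof}
The maps $\alpha$ and $\beta$ are defined over $F$ and $F'$ respectively.
Hence so are $\varepsilon_V$ and $\varepsilon_W$.
\end{proof}

The left side does not involve $\eta$. Comparing two choices of $\eta$
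therefore gives a reciprocity law between the residues at different sets of
vertices.

\subsection{One Variable}\label{sec:onevar}
Let $n=1$, and let $V$ be any finite dimensional $\C(X_p)$-vector space with
a semilinear automorphism $\sigma$. Choose a lattice $\cE$. For
$s\in\C^\times$, the modules $\sigma^j(\cE_{q^js})\subset\cV_s$ are constant
for $j\gg0$ and for $j\ll0$. Call the two limits $L_+$ and $L_-$. They do not
depend on $\cE$. The orbit $p^\Z q^\Z s$ is \emph{singular} if $L_+\ne L_-$.
There are finitely many singular orbits.

\begin{proof}[Proof of theorem \ref{thm:curve}]
For each singular orbit choose a representative $s$, and introduce two
indices $a$ and $a'$ with
\[
(w_a,t_a)=(1,s),\qquad(w_{a'},t_{a'})=(-1,s^{-1}).
\]
Define the stalk of $\cE(\lambda)$ at $q^js$, transported to $s$, to be the
sum of the following modules: $L_+\cap L_-$; the module $L_+$, if
$\lambda_a+j\ge0$; and the module $L_-$, if $\lambda_{a'}-j\ge0$. On a
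nonsingular orbit use the common limit. This modifies $\cE$ at finitely many
points of $X_p$, so it defines a lattice. By the theory of elementary
divisors, there is a basis adapted to both $L_+$ and $L_-$. In it, $m_{ab}$
and $m_{a'b}$ are never both positive. So $V$ is a system. Changing the
representatives only renumbers the lattices.

Now suppose that $V$ is irreducible and has a singular orbit. We claim that
neither $\cV$ nor $\cV^\vee$ has a nonzero global section which is an
eigenvector of both $\sigma$ and $\tau$. Such a section would define a
$\sigma$-stable line in $V$ or in $V^\vee$. Then $V$ would have rank one, and
the section would generate a $\sigma$-stable lattice. This is impossible when
there is a singular orbit.

The closed sets $\{L\in\Pic^0(X_p):\Hom(\cE(\lambda),L)\ne0\}$ decrease as
$\lambda$ grows. If none of them were empty, they would have a common point
$L$. The finite dimensional spaces $\Hom(\cE(\lambda),L)$ also decrease, so
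$\Hom(\cM,L)$ would be nonzero and finite dimensional. An eigenvector of
$\sigma$ in this space would contradict the claim. Hence these sets are
eventually empty, and $V$ is positive by Serre duality. The same argument
applies to $W$.

Finally, the only other cohomology group of $R\Gamma(V)$ is the kernel of
$\sigma-1$ on $\Gamma(X_p,\cM)$. It vanishes by the claim, and likewise for
$W$.
\end{proof}

Take $\eta>0$, and call the indices with $w_a=1$ \emph{inner}. Let
$\lambda^+$ be obtained from $\lambda$ by adding $1$ to each inner
coordinate.

\begin{corollary}\label{cor:firstpoles}
In the situation of theorem \ref{thm:curve}, suppose that $\cE(\lambda)$ and
$\cG(\kappa)$ have no cohomology. Put
$s_a=t_ap^{-\kappa_a-1}q^{-\lambda_a-1}$ for inner $a$. Then, for any bases
$(f_i)$ of $\Gamma(X_p,\cE(\lambda^+))$ and $(g_j)$ of
$\Gamma(X_q,\cG(\kappa^+))$,
\[
\det\big(P(f_i,g_j)\big)=
\det\Big(\sum_{a\ \mathrm{inner}}P_{s_a}(f_i,g_j)\Big)\ne0 .
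\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:resolution} holds for every $\theta$. With
$\theta_a=-\lambda_a-1$ it gives an exact sequence
\[
0\to R\otimes\cE(\lambda)\to R\otimes\cE(\lambda^+)\to\cM\to0 .
\]
So the $f_i$ form a basis of $\Gamma(X_p,\cM)$ over $R$. Use the $s_a$ as
representatives of the vertices. The map $f\mapsto([f]_{s_a})_a$ identifies
$\Gamma(\cE(\lambda^+))$ with $\cE(\lambda^+)/\cE(\lambda)=\Phi$. Also
$[\sigma^\mu f_i]_{s_a}=0$ for $\mu<0$. Hence this identification is the
constant term of $\alpha$, and its determinant is $\varepsilon_V$. The same
holds for $W$. Now apply theorem \ref{thm:main}.
\end{proof}

On an orbit where $L_-\subset L_+$, the term $P_{s_a}(f,g)$ is the ordinary
residue of $\langle f,g\rangle\,dz/z$ at $s_a$. The integrand has in general
a doubly infinite series of poles $s_ap^iq^j$, $i,j\ge0$. Only the first of
them appears in the determinant.

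\subsection{Examples in Several Variables}

\begin{example}[Elliptic hypergeometric integrals]\label{ex:gamma}
Let
\[
Y=\Theta_p\,\Theta_q\prod_{a\in A}\Gamma(t_az^{-w_a}),
\]
where $\Theta_p$ and $\Theta_q$ are nonzero meromorphic theta functions on
$T$ for $p^\Lambda$ and $q^\Lambda$. Impose the balancing condition that
every $\sigma^\mu Y/Y$ is $\tau$-invariant, and assume that $J(z)$ is acute
for all $z$.

Let $V=\C(X_p)$, with the action $f\mapsto\sigma^\mu(fY)/Y$. Let
$\cE(\lambda)$ consist of the $f$ for which
\[
fY\Big/\Big(\Theta_q\prod_a\Gamma(q^{-\lambda_a}t_az^{-w_a})\Big)
\]
is holomorphic. The ratio $\Gamma(qz)/\Gamma(z)$ is a theta function with
simple zeros on $p^\Z$. So $V$ is a system of rank one with all $m_{ab}=1$.
Its monodromy is $W=\C(X_q)$, with $\langle f,g\rangle=fgY$. The weights
span, so $\cE(\lambda)$ and $\cG(\kappa)$ are ample for large $\lambda$ and
$\kappa$. Both systems are therefore positive, and theorem \ref{thm:main}
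applies to a general twist.

Suppose in addition that the walls through any point have independent
weights. A basis $I$ with $\eta\in\cone(I)$ contributes $d_I^3$ orbits of
vertices, where $d_I=|\det(w_a)_{a\in I}|$. Thus $N=\sum_Id_I^3$, and each
$\Phi_s$ is a line. Up to the values of theta functions that come from the
choice of bases, the local period at a vertex $s$ of type $I$ is
\[
\frac{1}{d_I\,(p;p)_\infty^n\,(q;q)_\infty^n}
\prod_{a\notin I}\Gamma(t_as^{-w_a}).
\]
The determinant of the $N\times N$ matrix of $n$-fold integrals is the
product of these local periods.
\end{example}

\begin{example}[Matrix integrands]
Take one-variable equations of any rank, with the lattices of section
\ref{sec:onevar}, and pull them back along nontrivial characters of $T$.
Tensor the pullbacks with one another and with a system from example
\ref{ex:gamma}. The tensor products of the local bases split the resulting
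lattices. So the result is a system whenever condition (3) of definition
\ref{def:system} holds. Its monodromy is the tensor product of the
monodromies.

Both systems are positive. Indeed, the rank one factor can be made
arbitrarily ample while the other lattices stay fixed, and Serre vanishing
holds uniformly over $\Pic^0$. For a general twist, theorem \ref{thm:main}
then evaluates the determinant of the $n$-fold integrals of products of
solutions of these equations, in terms of their expansions at the vertices.
\end{example}

\begin{thebibliography}{BBE}

\bibitem[An]{An} G.~Anderson, \emph{Local factorization of determinants of
twisted DR cohomology groups}, Compositio Math. 83 (1992).

\bibitem[BPS]{BPS} D.~Bayer, S.~Popescu and B.~Sturmfels, \emph{Syzygies of
unimodular Lawrence ideals}, J. Reine Angew. Math. 534 (2001).

\bibitem[BDP]{BDP} C.~Beem, T.~Dimofte and S.~Pasquetti, \emph{Holomorphic
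blocks in three dimensions}, J. High Energy Phys. (2014).

\bibitem[Be1]{Be1} A.~Beilinson, \emph{Topological $\mathcal E$-factors},
Pure Appl. Math. Q. 3 (2007).

\bibitem[Be2]{Be2} A.~Beilinson, \emph{$\mathcal E$-factors for the period
determinants of curves}, arXiv:0903.2674.

\bibitem[BBE]{BBE} A.~Beilinson, S.~Bloch and H.~Esnault,
\emph{$\varepsilon$-factors for Gauss--Manin determinants}, Mosc. Math. J. 2
(2002).

\bibitem[Br]{Br} C.~Bremer, \emph{Epsilon factors for meromorphic
connections and Gauss sums}, arXiv preprint, October 2010.

\bibitem[BV]{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I:
rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ec. Norm.
Sup\'er. 32 (1999).

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties},
Amer. Math. Soc., 2011.

\bibitem[HHL]{HHL} A.~Hanlon, J.~Hicks and O.~Lazarev, \emph{Resolutions of
toric subvarieties by line bundles and applications}, Forum Math. Pi 12
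(2024).

\bibitem[IN]{IN} M.~Ito and M.~Noumi, \emph{A determinant formula associated
with the elliptic hypergeometric integrals of type $BC_n$}, J. Math. Phys.
60 (2019).

\bibitem[JK]{JK} L.~Jeffrey and F.~Kirwan, \emph{Localization for nonabelian
group actions}, Topology 34 (1995).

\bibitem[KM]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the
moduli space of stable curves I}, Math. Scand. 39 (1976).

\bibitem[Kr]{Kr} I.~Krichever, \emph{Analytic theory of difference equations
with rational and elliptic coefficients and the Riemann--Hilbert problem},
Russian Math. Surveys 59 (2004).

\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier, constantes
d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65
(1987).

\bibitem[LS]{LS} F.~Loeser and C.~Sabbah, \emph{\'Equations aux
diff\'erences finies et d\'eterminants d'int\'egrales de fonctions
multiformes}, Comment. Math. Helv. 66 (1991).

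\bibitem[NP]{NP} F.~Nieri and S.~Pasquetti, \emph{Factorisation and
holomorphic blocks in 4d}, J. High Energy Phys. (2015).

\bibitem[Pr]{Pr} C.~Praagman, \emph{Fundamental solutions for meromorphic
linear difference equations in the complex plane, and related problems},
J. Reine Angew. Math. 369 (1986).

\bibitem[Ra]{Ra} E.~Rains, \emph{Transformations of elliptic hypergeometric
integrals}, Ann. of Math. 171 (2010).

\bibitem[RS]{RS} E.~Rains and V.~Spiridonov, \emph{Determinants of elliptic
hypergeometric integrals}, Funct. Anal. Appl. 43 (2009).

\bibitem[ST]{ST} T.~Saito and T.~Terasoma, \emph{Determinant of period
integrals}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Sp]{Sp} V.~Spiridonov, \emph{On the elliptic beta function},
Russian Math. Surveys 56 (2001).

\bibitem[TV]{TV} V.~Tarasov and A.~Varchenko, \emph{Geometry of
$q$-hypergeometric functions, quantum affine algebras and elliptic quantum
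groups}, Ast\'erisque 246 (1997).

\bibitem[Va]{Va} A.~Varchenko, \emph{The Euler beta-function, the
Vandermonde determinant, Legendre's equation, and critical values of linear
functions on a configuration of hyperplanes I}, Math. USSR-Izv. 35 (1990).

\end{thebibliography}
\end{document}
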